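\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathfrak D}
\newcommand{\Te}{\mathfrak T}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1.}}

\title{Quasi-Exponential Kernel Determines an Eigenvector\\
of XXX Transfer Matrices in Weyl Modules,\\
but Not in All Irreducible Modules}
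\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The XXX transfer matrices of a polynomial $Y(\gl_N)$-module are the
coefficients of a difference operator whose kernel is known to be generated by
quasi-exponentials. We determine this kernel for every Weyl module and every
invertible diagonal twist: singular eigenlines correspond bijectively to spaces
of quasi-exponentials with prescribed divisibility of discrete Wronskians. We
obtain a similar bijection for homogeneous and for non-resonant tensor products
of arbitrary polynomial evaluation modules. For irreducible modules in general,
the kernel determines the eigenline if and only if $N\le2$. This disproves the
perfect integrability conjecture for the XXX model.
\end{abstract}

\noindent{\it Key words:} XXX model; universal difference operator; Bethe algebra

\noindent{\it Mathematics Subject Classification:} 82B23; 17B37; 14M15

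\section{Introduction}

The transfer matrices of the XXX model are commuting operators on a module over
the Yangian $Y(\gl_N)$. They depend on a twist $Q\in GL_N$ and are the
coefficients of one difference operator of order $N$, the universal difference
operator. Mukhin, Tarasov and Varchenko \cite{MTV1} proved that for a polynomial
module the kernel of this operator is generated by quasi-exponentials. Thus a
common eigenvector $v$ gives a scalar difference operator and an $N$-dimensional
space $X_v$ of quasi-exponentials annihilated by it. That theorem does not say
which spaces $X_v$ occur, or whether $X_v$ determines $v$. These two questions
are the subject of this paper.

Let $Q=\operatorname{diag}(Q_1,\dots,Q_N)$ be invertible. Call a vector
{\it singular} if it is a highest weight vector for the centralizer of $Q$ in
$\gl_N$. Let $\bP=(P_1,\dots,P_N)$ be monic polynomials and $W_\bP$ the Weyl
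module with these Drinfeld polynomials, that is, the corresponding tensor
product of fundamental modules, ordered so that its highest weight vector
generates it. Every irreducible polynomial module is a quotient of a Weyl
module. Set
\begin{equation}\label{G}
\Wr(g_1,\dots,g_j)=\det\big(g_a(u-b)\big)_{a,b=1}^j,\qquad
G_j(u)=\prod_{k=1}^N\ \prod_{i=N-j}^{k-1}P_k(u+i).
\end{equation}

\begin{theorem}\label{A}
For any $Q$ and $\bP$ as above, the map $v\mapsto X_v$ is a bijection from the
set of singular eigenlines in $W_\bP$ onto the set of spaces
$X=\langle Q_1^up_1(u),\dots,Q_N^up_N(u)\rangle$, $p_a\in\C[u]$, with the
following properties. The Wronskian of any $j$ elements of $X$ is divisible by
$G_j$, $j=1,\dots,N$, and the Wronskian of the $N$ spanning functions is a
nonzero constant multiple of $Q_1^u\cdots Q_N^u\,G_N(u)$.
\end{theorem}

We prove this at the level of schemes, so it describes the whole kernel of the
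universal operator, also when the transfer matrices are not diagonalizable.

\begin{theorem}\label{B}
Let $V=\bigotimes_sM_{\Lambda^{(s)}}(z_s)^{\otimes n_s}$ be a tensor product of
polynomial evaluation modules, with $z_s-z_{s'}\notin\Z$ for $s\ne s'$. Then
$v\mapsto X_v$ is a bijection from the set of singular eigenlines in $V$ onto an
explicit set of spaces, given by Schubert type conditions at the points $z_s$.
\end{theorem}

One would like $X_v$ to determine $v$ in every irreducible module. This is a
consequence of the perfect integrability conjectures of Lu
\cite[Conjectures 1.1 and 1.2]{L}, which concern $Q=1$ and $Q$ with distinct
entries. It turns out to be false.

\begin{theorem}\label{C}
For every $N\ge3$ and every invertible diagonal $Q$ there is an irreducible
polynomial $Y(\gl_N)$-module with two linearly independent singular vectors on
which all transfer matrices have the same eigenvalues. For $N\le2$ there is no
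such module.
\end{theorem}

For the Gaudin model both questions are settled for all irreducible modules,
with zero or regular twist, see \cite{MTV4,MTV5,L}. For the XXX model, Theorems
\ref{A} and \ref{B} were proved in \cite{MTV2} for tensor products of vector
representations, with $Q=1$ or $Q$ having distinct entries. See \cite{MTV3} for
$N=2$ and \cite{CLV} for vector representations of $\gl_{m|n}$. For higher
representations with generic evaluation points, maximality or cyclicity of the
algebra of transfer matrices was proved in \cite{RV,IMR}. The divisibility
conditions come from \cite{MV}, where they are derived for generic solutions of
the Bethe ansatz equations. The case $N\le2$ of Theorem \ref{C} follows at once
from \cite{MTV2}.

The module in Theorem \ref{C} involves one generic choice, and we do not claim
that it is the smallest one. We do not decide whether $X_v$ determines $v$ in
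every irreducible tensor product of evaluation modules.

The paper is organized as follows. Section \ref{s2} introduces the schemes of
spaces of quasi-exponentials. In Section \ref{s3} we discuss Weyl modules and
the universal difference operator, and state Theorem \ref{main1}, the full form
of Theorem \ref{A}. It is proved in Section \ref{s4}. In Section \ref{s5} we
attach an ideal to an irreducible module and prove Theorem \ref{main2}, the full
form of Theorem \ref{B}. In Section \ref{s6} we find a point at which such an
ideal is not principal, and deduce Theorem \ref{C}.

\section{Spaces of quasi-exponentials}\label{s2}

\subsection{The discrete Wronski map}

\pt{2.1.1} From now on $Q$ is diagonal and invertible, and equal entries are
adjacent. A {\it block} is a maximal set of indices $a$ with the same $Q_a$. Fix
the logarithms $\ln Q_a$, equal within each block. Let
$\mathfrak l\subset\gl_N$ be the centralizer of $Q$. Weights
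$\m\in\Z_{\ge0}^N$ are assumed non-increasing within each block, and
$|\m|=\sum m_a$. For a $\gl_N$-module $V$, let $V_\m$ be the space of
$\mathfrak l$-singular vectors of weight $\m$.

Put $d_a=m_a+\#\{b>a\mid Q_b=Q_a\}$. Let $\Omega_\m$ be the set of spaces $X$
with a basis
\begin{equation}\label{f}
f_a(u)=Q_a^up_a(u),\qquad p_a(u)=u^{d_a}+\sum_dp_{a,d}\,u^d,\qquad a=1,\dots,N,
\end{equation}
where $0\le d<d_a$ and $d\ne d_b$ for all $b$ in the block of $a$. This is an
affine space of dimension $|\m|$, with algebra of functions
$\cO_\m=\C[p_{a,d}]$. Write $F(u)=(f_1(u),\dots,f_N(u))$.

Let $w_X(u)$ be the monic polynomial proportional to
$\Wr(f_1,\dots,f_N)\prod_aQ_a^{-u}$. Let $(\tau g)(u)=g(u+1)$. There is a unique
operator $\D_X=1+\sum_{k=1}^N(-1)^k\lambda_k(u)\tau^{-k}$ annihilating $X$. It
determines $X$, the functions $w_X\lambda_k$ are polynomials, and
$\lambda_N=\det Q\cdot w_X(u+1)/w_X(u)$.

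We identify $\A^n$ with the space of monic polynomials of degree $n$.

\begin{lemma}\label{wr}
Let $n=|\m|$. Then $X\mapsto w_X$ is a finite flat map $\Omega_\m\to\A^n$ of
degree $\dim\big((\C^N)^{\otimes n}\big)_\m$.
\end{lemma}

\begin{proof}
Set $\deg u=1$ and $\deg p_{a,d}=d_a-d$. For a block $B$ with entry $q$ and
$0\le i<|B|$, put $g_{B,i}=(1-q\tau^{-1})^i\prod_{a\notin B}(1-Q_a\tau^{-1})$.
These operators form a basis of the span of $1,\dots,\tau^{1-N}$. So the
Wronskian equals $\det(g_{B,i}f_a)$, up to a constant and a shift of $u$. If
$a\in B$, then $g_{B,i}$ acts on $p_a$, in top degree, as a nonzero multiple of
$(d/du)^i$. If $a$ lies in another block $B'$, it lowers the degree by at least
$|B'|$. Hence the top form of $w_X$ is proportional to the product over the
blocks of the usual Wronskians of the $p_a$, $a\in B$. It has degree $n$.

If this product is proportional to $u^n$, then in each block the orders of
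vanishing at $u=0$ of the span of the $p_a$ are the numbers $d_a$, so all
$p_{a,d}$ vanish. Thus the top forms of the $n$ coefficients of $w_X$ are a
homogeneous system of parameters in $\cO_\m$. The map is therefore finite and
flat, of degree $n!/\prod\deg p_{a,d}$. The numbers $\deg p_{a,d}$ are the hook
lengths of the partitions $(m_a)_{a\in B}$. The hook formula and Schur--Weyl
duality finish the proof.
\end{proof}

\subsection{Divisibility conditions}

\pt{2.2.1} Let $\bP$ and $G_j$ be as in \eqref{G}, and $|\m|=\deg G_N+r$ with
$r\ge0$. Define the closed subscheme $Z_{\bP,\m}\subset\Omega_\m$ by the
conditions
\begin{equation}\label{div}
G_j\ \text{ divides }\ \Wr(f_{a_1},\dots,f_{a_j})\qquad
\text{for all $j$ and all } a_1<\dots<a_j .
\end{equation}
Its ideal is generated by the coefficients of the remainders, after the
exponential factors are removed. The map $Z_{\bP,\m}\to\A^r$,
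$X\mapsto w_X/G_N$, is finite. Its fiber over $R$ is $Z_{\bP R,\m}$, where
$\bP R=(P_1R,P_2,\dots,P_N)$.

The polynomials $G_j$ determine $\bP$. Write $\bP'\le\bP$ if $G_N'=G_N$ and
$G_j$ divides $G_j'$ for all $j$. In that case $Z_{\bP',\m}\subset Z_{\bP,\m}$.

\pt{2.2.2} Conditions \eqref{div} involve only finitely many Taylor coefficients
of $F$ at finitely many points. Let $\cJ$ be the vector space of these jets.
Then $Z_{\bP,\m}$ is the preimage of a closed $GL_N$-stable subscheme
$\cJ_\bP\subset\cJ$, which depends neither on $Q$ nor on $\m$. For any fixed
space of jets, the map $\Omega_\m\to\cJ$ is a surjective affine map once all
$m_a$ are large enough. We then say that $\m$ is {\it large}.

\section{Generating operator on Weyl modules}\label{s3}

\subsection{Yangian modules}

\pt{3.1.1} We use the conventions of \cite{MTV1}. The coproduct of $Y(\gl_N)$ is
$T_{ab}(u)\mapsto\sum_cT_{cb}(u)\otimes T_{ac}(u)$. On the evaluation module
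$M_\Lambda(z)$ the series $T_{ab}(u)$ acts as $\delta_{ab}+e_{ba}/(u-z)$. We work
with subquotients of the products $\C^N(z_1)\otimes\dots\otimes\C^N(z_n)$. The
irreducible ones are the irreducible polynomial modules $L_\bP$. On the highest
weight vector of $L_\bP$, the series $T_{aa}(u)$ acts by $c_a(u)$, where
\[
\frac{c_a(u)}{c_{a+1}(u)}=\frac{P_a(u+a)}{P_a(u+a-1)},\qquad c_{N+1}=1 .
\]
Denote by $M_{IJ}(u)$ the quantum minor of $T(u)$ with rows $I$ and columns $J$.

\pt{3.1.2} The anti-automorphism $T_{ab}(u)\mapsto T_{ba}(u)$ sends $M_{IJ}$ to
$M_{JI}$. It makes the dual space of a module $V$ into a module $V^\vee$. We have
$(V_1\otimes V_2)^\vee\cong V_2^\vee\otimes V_1^\vee$ and
$L_\bP^\vee\cong L_\bP$, see \cite[Section 1]{NT1}.

\pt{3.1.3} The Gelfand--Tsetlin character \cite[Section 8.5]{M} is an injective
homomorphism from the Grothendieck ring of our modules to the ring of
polynomials in variables $x_{a,c}$, $1\le a\le N$, $c\in\C$. The character of a
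module has non-negative coefficients, and
\begin{equation}\label{ch}
\ch M_\Lambda(z)=\sum_{\mathcal T}\ \prod_{(i,j)\in\Lambda}
x_{\mathcal T(i,j),\,z+i-j},
\end{equation}
the sum being over the semistandard tableaux of shape $\Lambda$.

\subsection{Weyl modules}

\pt{3.2.1} For $1\le k\le N$ let $\Pi_k(e)$ be the evaluation module
$\bigwedge^k\C^N$ with evaluation point $e-k+1$. It has $P_k=u-e$, and $P_a=1$
for $a\ne k$. A product
\[
W=\Pi_{k_1}(e_1)\otimes\dots\otimes\Pi_{k_p}(e_p)
\]
is called {\it ordered} if $e_{s'}-e_s\notin\Z_{>0}$ for $s<s'$. Its
{\it type} is $\bP$, where $P_k=\prod_{k_s=k}(u-e_s)$. We write $W_\bP$ for a
product of type $\bP$ with $\operatorname{Re}e_1\ge\dots\ge\operatorname{Re}e_p$.

\pt{3.2.2} By \cite[Lemma 2.1 and Proposition 3.5]{MTV2} there is a
$Y(\gl_N)\otimes\C[\A^n]$-module $\cV_n$, free of rank $N^n$ over $\C[\A^n]$,
with the following property. Its fiber $\cV(R)$ over $R\in\A^n$ is isomorphic to
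any ordered product of the modules $\C^N(z)$ over the roots $z$ of $R$.

Part (i) of the next lemma is known \cite{AK,NT1}; we recall the argument of
\cite{NT1} since the order of the factors matters. Part (ii) is also standard.
Part (iii) is an analog of a result of \cite{JS} on $p$-adic groups.

\begin{lemma}\label{weyl}
Let $W$ be an ordered product of type $\bP$.
\begin{enumerate}\itemsep=0pt
\item[(i)] $W$ is generated by its highest weight vector. In particular, $L_\bP$
is a quotient of $W$.
\item[(ii)] All composition factors of $\ker(W\to L_\bP)$ have the form
$L_{\bP'}$ with $\bP'<\bP$.
\item[(iii)] $W$ is isomorphic to a submodule of $\cV(G_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $W=W'\otimes\Pi_k(e)$, where $W'$ has type $\bP'$ and highest weight
vector $v'$. Let $I=\{1,\dots,i\}$ and $J=\{1,\dots,i-1,i+1\}$. Let $v_S$,
$|S|=k$, be the standard basis of $\Pi_k(e)$. Denote by $\alpha'(u)$ and
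$\alpha(u)$ the eigenvalues of $M_{II}(u)$ on $v'$ and $v_S$. By
\cite[Theorems 1.3 and 1.4]{NT1},
$M_{IJ}(u)v_S=\alpha(u)(u-c+1)^{-1}e_{i+1,i}v_S$, where $c=e-k+|S\cap I|$. The
coproduct gives
\[
\frac{P_i'(u+1)}{\alpha'(u)\alpha(u)}M_{IJ}(u)(v'\otimes v_S)=
\frac{P_i'(u+1)}{\alpha'(u)}M_{IJ}(u)v'\otimes v_S+
\frac{P_i'(u)}{u-c+1}\,v'\otimes e_{i+1,i}v_S .
\]
Taking $S=\{1,\dots,k\}$, we see by induction on the number of factors that the
first term on the right is always a polynomial in $u$. Since $W$ is ordered,
$P_i'(c-1)\ne0$. The residue at $u=c-1$ now shows that $v'\otimes v_S$ generates
$v'\otimes e_{i+1,i}v_S$. So the highest weight vector generates
$v'\otimes\Pi_k(e)$. This subspace generates $W$, because $v'$ generates $W'$ by
induction and $T(u)$ is invertible on $\Pi_k(e)$.

(ii) Assign to a monomial the product of $u-c+N-j$ over its factors $x_{a,c}$
with $a>N-j$. For the highest monomial of $L_{\bP'}$ this product is $G_j'$. The
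$i$-th entry of a column tableau is at least $i$. Hence by \eqref{ch} the product
is divisible by $G_j$ for every monomial of $\ch W$. The highest monomial of
$L_\bP$ occurs once.

(iii) The antisymmetric tensors in
$\C^N(e)\otimes\C^N(e-1)\otimes\dots\otimes\C^N(e-k+1)$ form a submodule
isomorphic to $\Pi_k(e)$. So $\Pi_k(e)\subset\C^N(e)\otimes\Pi_{k-1}(e-1)$, with
$\Pi_0$ trivial. The $R$-matrix $z-e+k-1+\sum E_{ab}\otimes e_{ba}$ has no
eigenvalues other than $z-e+k$ and $z-e-1$, so
\begin{equation}\label{swap}
\C^N(z)\otimes\Pi_k(e)\cong\Pi_k(e)\otimes\C^N(z)\qquad
\text{if } z\ne e-k,\ e+1 .
\end{equation}
Let $s$ be the last index with $e_s=e_1$. Split $\C^N(e_1)$ off the $s$-th
factor. For $s'<s$, either $e_{s'}=e_1$ or $e_{s'}-e_1\notin\Z$, so by
\eqref{swap} we can move $\C^N(e_1)$ to the first place. The resulting product is
ordered. Apply induction to the factors after the first.
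\end{proof}

\subsection{Universal difference operator}

\pt{3.3.1} The universal difference operator is the row determinant
\[
\D=\sum_{\pi\in S_N}(-1)^\pi\mathcal X_{1\pi_1}\cdots\mathcal X_{N\pi_N}
=\sum_{k=0}^N(-1)^k\Te_k(u)\tau^{-k},\qquad
\mathcal X_{ab}=\delta_{ab}-Q_aT_{ab}(u)\tau^{-1}.
\]
The transfer matrices $\Te_k(u)=\sum_{|I|=k}\big(\prod_{a\in I}Q_a\big)M_{II}(u)$
commute with each other and with $\mathfrak l$. The algebra generated by their
coefficients in $\operatorname{End}(V_\m)$ is the {\it Bethe algebra} of $V_\m$.
It does not change if $T(u)$ is multiplied by a scalar series $1+O(u^{-1})$. It
acts on $V_\m^*$ by transposition.

The space $V_\m$ is {\it perfectly integrable} \cite{L} if it is cyclic over the
Bethe algebra and this algebra is Frobenius. Equivalently, both $V_\m$ and
$V_\m^*$ are cyclic. If $V_\m^*$ is cyclic, all common eigenspaces in $V_\m$ are
lines. For irreducible $V$, the modules $V_\m$ and $V_\m^*$ are isomorphic by
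3.1.2.

\begin{theorem}[\cite{MTV1}]\label{old}
On a tensor product $V$ of irreducible polynomial modules, the equation $\D f=0$
has $N\dim V$ quasi-exponential solutions that are linearly independent over the
one-periodic functions.
\end{theorem}

\begin{lemma}\label{act}
Let $V$ be a subquotient of $\C^N(z_1)\otimes\dots\otimes\C^N(z_n)$ and $|\m|=n$.
There is a homomorphism of $\cO_\m$ onto the Bethe algebra of $V_\m$ which sends
$\D_X$ to $\D$ and $w_X$ to $\prod_i(u-z_i)$. The images of the $p_{a,d}$ are
polynomials, depending only on $Q$ and $\m$, in the coefficients of the
$\Te_k(u)$. The kernel of $\D$ on $V_\m$ is generated by the functions
$f_a(u)v$, $v\in V_\m$.
\end{lemma}

\begin{proof}
It suffices to treat the tensor product itself. Let $q\ne0$ and
$B=\{a\mid Q_a=q\}$. For $a\in B$, the leading term of
$\mathcal X_{ab}(q^uu^dv)$ is $q^uu^{d-1}(d\delta_{ab}-e_{ba})v$. For
$a\notin B$, it is $q^uu^d(1-Q_a/q)\delta_{ab}v$. If $v\in V_\m$, only the
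identity permutation contributes to the leading term of the row determinant, and
\begin{equation}\label{ind}
\D(q^uu^dv)=q^uu^{d-|B|}\Big(\prod_{a\notin B}(1-Q_a/q)\prod_{a\in B}(d-d_a)\,v
+O(u^{-1})\Big).
\end{equation}
So a nonzero solution $q^up(u)$ has $(q,\deg p)=(Q_a,d_a)$ for some $a$. A
quasi-exponential solution with our fixed logarithms is thus determined by its
coefficients at the $N$ functions $Q_a^uu^{d_a}$. By Theorem \ref{old} these
coefficients may be arbitrary vectors of $V_\m$. Hence there are unique solutions
of the form \eqref{f} with $p_{a,d}\in\operatorname{End}(V_\m)$.

By \eqref{ind}, the equation $\D f_a=0$ expresses the $p_{a,d}$ recursively as
universal polynomials in the coefficients of the $\Te_k(u)$. In particular, they
commute. The operators $\D$ and $\D_X$ coincide, since both annihilate
$f_1,\dots,f_N$ and $w_X$ is monic. Finally,
$\Te_N=\det Q\prod_i(u-z_i+1)/(u-z_i)$ gives the value of $w_X$.
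\end{proof}

\subsection{First main result}

\begin{theorem}\label{main1}
Let $W$ be an ordered product of type $\bP$ and $|\m|=\deg G_N$. The homomorphism
of Lemma \ref{act} induces an isomorphism of $\C[Z_{\bP,\m}]$ onto the Bethe
algebra of $W_\m$. The module $W_\m^*$ is free of rank one over this algebra.
\end{theorem}

The proof is given in Section \ref{s4}. The eigenspace attached to $X$ is dual
to the fiber of $W_\m^*$ at $X$, so Theorem \ref{A} follows.

Theorem \ref{A} also gives the spectrum for every $Q\in GL_N$. Indeed, the joint
spectrum with multiplicities is continuous in $Q$ and invariant under
conjugation of $Q$ \cite[Section 3.2.5]{MTV1}, so it depends only on the
eigenvalues of $Q$.

\section{Proof of the first main result}\label{s4}

\subsection{Products of vector representations}

For $Q=1$ and for $Q$ with distinct entries, the next statement is proved in
\cite{MTV2}.

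\begin{proposition}\label{vec}
For any $R\in\A^n$, the space $\cV(R)_\m$ is perfectly integrable.
\end{proposition}

\begin{proof}
The $\C[\A^n]$-module $(\cV_n)_\m$ is a direct summand of $\cV_n$, so it is
projective. The identities of Lemma \ref{act} hold in each of its fibers. Hence
$\cO_\m$ acts on it, and this action extends that of $\C[\A^n]$ via the Wronski
map. By Lemma \ref{wr} it is a maximal Cohen--Macaulay module of rank one over
the regular ring $\cO_\m$, that is, an invertible module. So $\cV(R)_\m$ is free
of rank one over $\cO_\m/(w_X-R)$. This algebra is a finite complete
intersection, and therefore Frobenius.
\end{proof}

\subsection{The relations}

\begin{lemma}\label{rel}
In the setting of Theorem \ref{main1}, the ideal of $Z_{\bP,\m}$ annihilates
$W_\m$.
\end{lemma}

\begin{proof}
By Lemma \ref{act}, the operators that have to vanish depend polynomially on
$e_1,\dots,e_p$. So we may assume that $e_s-e_{s'}\notin\Z$ for $s\ne s'$. Then
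all $G_j$ have simple roots.

Consider a factor $\Pi_k(e)$. The operator $\Te_j(u)$ is a sum of products of one
entry from each of $T(u),\dots,T(u-j+1)$. So at $u=e$ it is regular for $j<k$,
and it has at most a simple pole for $j\ge k$. The scalar function
$\Te_N=\det Q\cdot G_N(u+1)/G_N(u)$ does have a pole there. Take the residue of
$\D F=0$ at $u=e$. It shows that $F(e-N)$ is a linear combination of
$F(e-k),\dots,F(e-N+1)$ over the Bethe algebra. If $N-j\le i\le k-1$ and $u=e-i$,
all these vectors are among $F(u-1),\dots,F(u-j)$. Hence the Wronskians of order
$j$ vanish at all roots of $G_j$.
\end{proof}

By Lemma \ref{weyl}(iii), Proposition \ref{vec} and Lemma \ref{rel}, the space
$W_\m^*$ is a cyclic $\C[Z_{\bP,\m}]$-module. Put $n=|\m|=\deg G_N$. It remains
to prove that
\begin{equation}\label{dim}
\dim\C[Z_{\bP,\m}]\le\dim W_\m .
\end{equation}

\subsection{Dimension count}

\pt{4.3.1} We use the presentation of the cohomology of Spaltenstein varieties.

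\begin{theorem}[\cite{B,BO}]\label{BO}
Let $p_1,\dots,p_N$ be monic polynomials of degrees $m_1,\dots,m_N$ with
indeterminate coefficients, where $\sum m_a=\sum k_s$. Put
$\delta_j=\sum_s\max(0,k_s+j-N)$. Impose the relations that $u^{\delta_{|I|}}$
divides $\prod_{a\in I}p_a$ for all $I\subset\{1,\dots,N\}$. The resulting
algebra has the same dimension as the subspace of weight $\m$ in
$\bigotimes_s\bigwedge^{k_s}\C^N$.
\end{theorem}

Let $Q$ have distinct entries, and use the degrees from the proof of Lemma
\ref{wr}. The top form of the Wronskian of the $f_a$, $a\in I$, is a nonzero
multiple of $\prod_{a\in I}p_a$. The top form of $G_j$ is $u^{\delta_j}$. So the
associated graded ideal of $Z_{\bP,\m}$ contains the relations of Theorem
\ref{BO}. This gives \eqref{dim}, and proves Theorem \ref{main1} for such $Q$.

\pt{4.3.2} Keep $Q$ with distinct entries, and take a large weight $\m'$ with
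$|\m'|=n+r$. By 4.3.1, all fibers of the finite map $Z_{\bP,\m'}\to\A^r$ have
the same length. So the map is flat, and $Z_{\bP,\m'}$ is Cohen--Macaulay of pure
dimension $r$. By 2.2.2, the scheme $\cJ_\bP$ is Cohen--Macaulay of pure
codimension $n$ in $\cJ$. Its $GL_N$-equivariant class is a symmetric polynomial
$\chi$ of degree $n$ in $N$ variables, which does not depend on $Q$.

\pt{4.3.3} Now let $Q$ be arbitrary. For $D\ge n$, the product of Grassmannians
\begin{equation}\label{Gr}
\mathbb G=\prod_B\operatorname{Gr}\big(|B|,\ \C[u]_{\deg<D+|B|}\big)
\end{equation}
over the blocks is the union of the Schubert cells $\Omega_\m$ with all
$m_a\le D$. Let $\mathcal S$ be the rank $N$ bundle on $\mathbb G$ with fiber
$X$. Taking jets defines a section of the associated bundle with fiber $\cJ$.

Let $|\m|=n$. On the closure of $\Omega_\m$, the preimage of $\cJ_\bP$ under this
section is exactly $Z_{\bP,\m}$, because $\deg w_X<n$ on the boundary cells. The
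preimage is finite, it lies in the smooth locus, and $\cJ_\bP$ is Cohen--Macaulay
of codimension $n$. So its length equals the intersection number
\cite[Proposition 7.1]{F}. That number is the integral over
$\overline{\Omega}_\m$ of $\chi$ evaluated on the Chern roots of $\mathcal S^*$.
By Schubert calculus, it is the coefficient in $\chi$ of the product of the Schur
polynomials of the partitions $(m_a)_{a\in B}$.

For $Q$ with distinct entries, this and 4.3.1 show that $\chi$ is the
$\gl_N$-character of $W$. For arbitrary $Q$ the coefficient is therefore
$\dim W_\m$. Theorem \ref{main1} is proved. \qed

\section{The kernel in irreducible modules}\label{s5}

\subsection{The ideal of an irreducible module}

\pt{5.1.1} Fix $\bP$ and a large weight $\m'$ with $|\m'|=\deg G_N+r$. Let
$U\subset\A^r$ be the set of $R$ such that $R(c+i)\ne0$ for all roots $c$ of
$G_N$ and all integers $|i|\le N$. For $\bP'\le\bP$, let $\cZ_{\bP'}$ be the part
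of $Z_{\bP',\m'}$ lying over $U$. A point of $\cZ_\bP$ is {\it exact} if it lies
in no $\cZ_{\bP'}$ with $\bP'<\bP$.

For $R\in U$, the module $W_{\bP'}\otimes\cV(R)$ is isomorphic, by \eqref{swap},
to an ordered product of type $\bP'R$. So Theorem \ref{main1} applies to it. For
a subquotient $V$ of $W_{\bP'}$, define
\[
\cF(V)=\operatorname{Hom}_{\C[\A^r]}\big((V\otimes\cV_r)_{\m'},\ \C[U]\big).
\]
The relations of Lemmas \ref{act} and \ref{rel} hold in every fiber over $U$, so
$\cF(V)$ is a coherent sheaf on $\cZ_{\bP'}\subset\cZ_\bP$. The functor $\cF$ is
contravariant and exact. The sheaf $\cF(V)$ is finite and flat over $U$. Hence,
if nonzero, it is Cohen--Macaulay, and the support of any nonzero local section
has dimension $r$. Its fiber at a point $X$ over $R$ is dual to the eigenspace in
$(V\otimes\cV(R))_{\m'}$ on which $\D$ acts as $\D_X$.

\begin{lemma}\label{ideal}
The sheaf $\cF(W_\bP)$ is a line bundle on $\cZ_\bP$, and
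$\cF(L_\bP)=\cI\cdot\cF(W_\bP)$ for an ideal $\cI\subset\cO=\cO_{\cZ_\bP}$. The
sheaf $\cO/\cI$ is locally isomorphic to $\cF(K)$, where
$K=\ker(W_\bP\to L_\bP)$. At exact points $\cI=\cO$.
\end{lemma}

\begin{proof}
By Theorem \ref{main1} and Nakayama's lemma, $\cF(W_\bP)$ is locally a quotient
of $\cO$. The two sheaves are flat of the same rank over $U$, so the quotient map
is an isomorphism. The other claims follow from exactness of $\cF$ and Lemma
\ref{weyl}(i), (ii).
\end{proof}

\pt{5.1.2} Exact points exist. Indeed, take any twist with distinct entries, and
let $X^+$ be the space attached to the highest weight vector of $W_\bP$. The
polynomial part of $\Wr(f_{N-j+1},\dots,f_N)$ has degree $\deg G_j$, so it is
proportional to $G_j$. Any $X\in\Omega_{\m'}$ whose function $F$ has sufficiently
many jets in common with that of $X^+$ is an exact point of $\cZ_\bP$.

\subsection{Second main result}

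Let $V=\bigotimes_sM_{\Lambda^{(s)}}(z_s)^{\otimes n_s}$, where the
$\Lambda^{(s)}$ are nonzero partitions with at most $N$ parts, $n_s\ge1$, and
$z_s-z_{s'}\notin\Z$ for $s\ne s'$. This module is irreducible \cite{NT2}, so
$V=L_\bP$ for some $\bP$. Put $n=\sum n_s|\Lambda^{(s)}|$ and
$S_s=\{\Lambda_a^{(s)}+N-a+1\mid 1\le a\le N\}$. Consider the following
condition on $X$.

\begin{itemize}
\item[$(*)$] For each $s$, let $F_j=F(z_s-j+t)\in(\C[t]/t^{n_s})^N$. The vectors
$F_j$, $j\in S_s$, form a basis over $\C[t]/t^{n_s}$. Every other $F_j$ with
$1\le j\le\max S_s$ is a linear combination of the $F_i$ with $i\in S_s$, $i<j$.
\end{itemize}

\begin{theorem}\label{main2}
Let $|\m|=n$. The space $V_\m$ is perfectly integrable. The map $v\mapsto X_v$ is
a bijection from its eigenlines onto the set of $X\in\Omega_\m$ satisfying $(*)$.
\end{theorem}

For $n_s=1$, the necessity of $(*)$ is shown in \cite[Section 7]{MTV1}, and the
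first step below follows that argument.

\begin{proof}
{\it Step 1.} We show that $(*)$ holds over the Bethe algebra of $V_\m$, and over
the image of $\cO$ in $\operatorname{End}\cF(V)$. Drop the index $s$, write
$d=n_s$, and put $u=z+N-j+t$ with $1\le j\le\max S$. The equation $\D F=0$ reads
\[
\sum_{k=0}^N(-1)^k\Te_k(u)F_{j-N+k}=0 .
\]
Up to a factor invertible at $t=0$, we have
$\Te_N(u)=\prod_a\big(\frac{u-z+\Lambda_a-a+1}{u-z-a+1}\big)^d$. If $j>N$, all
coefficients are regular at $t=0$. If $j\le N$, multiply the equation by $t^d$.
Then all coefficients are regular, and those of the $F_i$ with $i\le0$ are
divisible by $t^d$. In both cases the coefficient of $F_j$ is invertible unless
$j\in S$. This gives the required linear relations. The vectors $F_j$, $j\in S$,
then form a basis, since the determinant of
$F_{\Lambda_1+1},\dots,F_{\Lambda_1+N}$ is invertible together with
$w_X(z-\Lambda_1)$.

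{\it Step 2.} In the space of jets, $(*)$ defines a smooth irreducible locally
closed subvariety of codimension $n$. So its preimage $C\subset\Omega_{\m'}$ is
smooth and irreducible of dimension $r$. By Step 1, $\cF(V)$ is a sheaf on $C$.
It is nonzero by 5.1.2, so its support is dense in $C$. Hence $G_N$ divides $w_X$
on $C$; let $C_U$ be the part of $C$ over $U$. The sheaf $\cF(V)$ is maximal
Cohen--Macaulay on the smooth variety $C_U$, so it is a vector bundle. Its rank
is one, as we see at an exact point. Thus $(V\otimes\cV(R))_{\m'}^*$ is cyclic
for all $R\in U$, and every point of $C_U$ comes from an eigenvector.

For generic $e_1,\dots,e_p$, the module
$V\otimes\Pi_N(e_1)\otimes\dots\otimes\Pi_N(e_p)$ embeds into some
$V\otimes\cV(R)$ with $R\in U$. The modules $\Pi_N(e)$ are one-dimensional.
Taking $\m'=\m+(p,\dots,p)$ with $p$ large, we conclude that $V_\m^*$ is cyclic.
So $V_\m$ is perfectly integrable.

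{\it Step 3.} Let $X\in\Omega_\m$ satisfy $(*)$. Take $D$ large and
$\m'=(D,\dots,D)$, so that $\Omega_{\m'}$ is the open cell of \eqref{Gr}. The
locus $(*)$ in $\mathbb G$ is irreducible, because the jets depend linearly and
surjectively on $(p_1,\dots,p_N)$. Hence $X$ is a limit of points $X_i\in C_U$.
Write $w_{X_i}=G_NR_i$. Since $\deg w_X=n$, all roots of $R_i$ tend to infinity.
So the transfer matrices of $V\otimes\cV(R_i)$, acting on
$V\otimes(\C^N)^{\otimes r}$, tend to $\Te_k(u)|_V\otimes1$. A limit of
normalized eigenvectors shows that $\D$ acts as $\D_X$ on a nonzero subspace of
$V$. This subspace is $\mathfrak l$-stable, so it contains a singular vector. By
Lemma \ref{act}, the weight of that vector is $\m$.
\end{proof}

\section{An irreducible module with a multiple eigenspace}\label{s6}

\subsection{Third main result}

\begin{theorem}\label{main3}
Let $Q$ be any invertible diagonal matrix. If $N\le2$, then $V_\m$ is perfectly
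integrable for all irreducible polynomial $V$ and all $\m$. If $N\ge3$, there are
an irreducible polynomial module $V$ and a weight $\m$ such that the Bethe
algebra has an eigenspace of dimension at least two in $V_\m$.
\end{theorem}

\pt{6.1.1} The case $N=1$ is trivial. For $N=2$, the module $V$ is a quotient of
$\cV(P_1)$, up to multiplication of $T(u)$ by a scalar series. So $V_\m$ is
cyclic by Proposition \ref{vec}, and perfectly integrable by 3.3.1.

\pt{6.1.2} The case $N>3$ follows from the case $N=3$. Let
$V=L_{(P_1,P_2,P_3,1,\dots,1)}$, and let $V'$ be the sum of its weight subspaces
with $m_4=\dots=m_N=0$. By the Poincar\'e--Birkhoff--Witt theorem, $V'$ is the
irreducible $Y(\gl_3)$-module $L_{(P_1,P_2,P_3)}$. For $a>3$, the series
$T_{ab}(u)$ acts on $V'$ as $\delta_{ab}$, since this is true in products of
vector representations. So on $V'$ the operator $\D$ is the universal operator of
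$Y(\gl_3)$, multiplied on the right by $\prod_{a>3}(1-Q_a\tau^{-1})$. Singular
vectors of $V'$ are singular in $V$.

From now on $N=3$. We show that the ideal $\cI$ of Lemma \ref{ideal} need not be
locally principal.

\subsection{The Drinfeld polynomials}

\pt{6.2.1} Put $\ell=9$, $P_3=1$, and
\[
P_1=\prod_{i=1}^{\ell-1}(u-3i-1)(u-3i-2)^2(u-3i-3),\qquad
P_2=(u-3)(u-3\ell-2)\prod_{i=1}^\ell(u-3i-1).
\]
Then $G_1=1$ and
\[
G_2=(u-2)(u-3\ell-1)\prod_{i=1}^\ell(u-3i),\qquad
G_3=(u-2)(u-3\ell-2)\prod_{c=3}^{3\ell+1}(u-c)^2 .
\]
In this section let $F_j=F(j+t)\in(\C[t]/t^2)^3$. Denote the sequence
$F_0,F_1,\dots,F_{3\ell}$ by
\[
B_0,\ A_1,\ A_1',\ B_1,\ A_2,\ A_2',\ B_2,\ \dots,\ A_\ell,\ A_\ell',\ B_\ell .
\]
Call the consecutive pairs $(B_0,A_1)$, $(A_i,A_i')$ and $(A_\ell',B_\ell)$
{\it marked}. The scheme $\cZ_\bP$ is given by the following equations.
\begin{itemize}\itemsep=0pt
\item[(E1)] The exterior product of each marked pair is divisible by $t$.
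\item[(E2)] The determinant of any three consecutive vectors is zero modulo
$t^2$.
\end{itemize}
The vanishing of $w_X$ at $2$ and at $3\ell+2$ follows from (E1).

\pt{6.2.2} Suppose that $w_X/G_3$ has no integer roots. Then
$F(j)\wedge F(j+1)\ne0$ for all integers $j<0$ and $j\ge3\ell$. For
$\bP'\le\bP$, all roots of $G_1'$ and $G_2'$ are integers. So the schemes
$\cZ_{\bP'}$ containing $X$ are determined by the orders in $t$ of the vectors
$F_0,\dots,F_{3\ell}$ and of their consecutive exterior products. In particular,
$X$ is exact if all $F_j(0)$ are nonzero, and the exterior products have order
one for marked pairs and order zero for the other pairs.

\subsection{A four-parameter family}

The family below was suggested by the polygons in the affine building that are
attached to $\mathfrak{sl}_3$-webs in \cite{FKK}. No result of that paper is
used.

\pt{6.3.1} Let $\phi,s\in\C^2$ be parameters, and let $[\,\cdot\,,\cdot\,]$
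denote the $2\times2$ determinant. Fix pairwise non-proportional vectors
$v_i,v_i'\in\C^2$, $1\le i\le\ell$. We regard $\C^2$ as the span of the first two
basis vectors of $\C^3$, and write $\varepsilon$ for the third one.

Choose general quadratic forms $\beta_1(s),\dots,\beta_{\ell-1}(s)$, and put
$\beta_0=\beta_\ell=0$. By generality, the product
$\prod_{i=1}^{\ell-1}\beta_i\prod_{i=2}^{\ell-1}(\beta_i-\beta_{i-1})$ has no
multiple factors. Every binary quadratic form factors, so there are linear forms
$\sigma_i(s)$ and $\rho_i(s)$ with
\[
\beta_i-\beta_{i-1}=\sigma_i\,(\rho_{i-1}-\rho_i),\qquad i=1,\dots,\ell .
\]
Note that $\sigma_1$ divides $\beta_1$ and $\sigma_\ell$ divides
$\beta_{\ell-1}$. Define
\begin{equation}\label{fam}
B_i=\varepsilon+\rho_i\phi,\qquad
A_i=tv_i+[\phi,v_i]\,C_i,\qquad A_i'=tv_i'+[\phi,v_i']\,C_i,
\end{equation}
where $C_i=\sigma_iB_i+\beta_i\phi=\sigma_iB_{i-1}+\beta_{i-1}\phi$. The jets
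\eqref{fam} are invariant under
\begin{equation}\label{tor}
(\phi,s)\mapsto(\lambda\phi,\lambda^{-1}s),\qquad\lambda\in\C^\times .
\end{equation}

Modulo $B_i$, each of $A_i,A_i',A_{i+1},A_{i+1}'$ equals
\begin{equation}\label{red}
tv+\beta_i[\phi,v]\phi ,
\end{equation}
where $v$ is $v_i,v_i',v_{i+1},v_{i+1}'$ respectively. The determinant of two
vectors \eqref{red} is $t^2[v,\tilde v]$, which gives (E2). Since
$\beta_0=\beta_\ell=0$, formula \eqref{red} also gives (E1) for the first and the
last pair, with order exactly one. The identity
$[\phi,v']v-[\phi,v]v'=[v,v']\phi$ gives (E1) for the other marked pairs:
\begin{equation}\label{wedge}
A_i\wedge A_i'=t\,[v_i,v_i']\,\sigma_i\ \phi\wedge\varepsilon\pmod{t^2}.
\end{equation}

\begin{lemma}\label{gen}
For large $\m'$ there is $X_0\in Z_{\bP,\m'}$ with the jets \eqref{fam} at
$\phi=s=0$ such that $R_0=w_{X_0}/G_3$ has no integer roots and the module
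$L_\bP\otimes\cV(R_0)$ is irreducible.
\end{lemma}

\begin{proof}
The jets are $B_i=\varepsilon$, $A_i=tv_i$, $A_i'=tv_i'$. The points of
$\Omega_{\m'}$ with these jets form an affine space $E$. Since $\m'$ is large,
the values of $F$ at any six further points are independent coordinates on $E$.

For $X\in E$, the polynomial $w_X$ has order exactly two at $3,\dots,3\ell+1$,
because consecutive vectors $v$ are not proportional. For general $X\in E$, it
has order one at $2$ and $3\ell+2$, and does not vanish at any other given
integer. Next, fix $j\in\Z_{>0}$. For each $z\notin\Z$, the equations
$w_X(z)=w_X(z+j)=0$ have codimension two in $E$, since they are two different
determinants in independent coordinates. So for general $X$ they have no solution
$z\notin\Z$.

Avoiding countably many proper subvarieties of $E$, we find $X_0$ such that no
root of $R_0$ is an integer and no two roots differ by a nonzero integer. Then
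both $L_\bP\otimes\cV(R_0)$ and its dual $\cV(R_0)\otimes L_\bP$ are quotients of
ordered products. By Lemma \ref{weyl}(i), both are generated by their highest
weight vectors. Hence the module is irreducible.
\end{proof}

\pt{6.3.2} Compose \eqref{fam} with an affine section through $X_0$ of the map
from $\Omega_{\m'}$ to jets. We get a polynomial map $\iota:\C^4\to Z_{\bP,\m'}$
which is invariant under \eqref{tor} and has $\iota(0)=X_0$. We work in a small
neighborhood of $X_0$, in which $w_X/G_3$ has no integer roots.

Call a linear form {\it special} if it is one of the $[\phi,v_i]$,
$[\phi,v_i']$, $\sigma_i$, or a factor of one of
$\beta_1,\dots,\beta_{\ell-1}$. We identify proportional forms. By 6.2.2,
\eqref{red} and \eqref{wedge}, the point $\iota(\phi,s)$ is exact if no special
form vanishes at $(\phi,s)$.

\subsection{Proof of Theorem \ref{main3}}

By Lemma \ref{gen} and 5.1.1, it suffices to show that $\cI$ is not principal at
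$X_0$. Suppose that a polynomial $h$ generates $\cI$ near $X_0$. For a special
form $\eta$, let $\nu(\eta)$ be its multiplicity in the polynomial $h\circ\iota$.

\begin{proposition}\label{ord}
The following bounds hold.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\nu(\eta)\le1$ for $\eta=[\phi,v_1]$ and $\eta=[\phi,v_\ell']$.
\item[(b)] $\nu(\eta)\le2$ for the other $2\ell-2$ special forms in $\phi$.
\item[(c)] $\nu(\sigma_i)\ge1$ for $2\le i\le\ell-1$.
\item[(d)] $\nu(\eta)\ge2$ for the $2\ell-4$ factors of
$\beta_1,\dots,\beta_{\ell-1}$ other than $\sigma_1$ and $\sigma_\ell$.
\end{enumerate}
\end{proposition}

The proposition is proved in Section \ref{sord}. The function $h$ does not vanish
at exact points near $X_0$. Therefore
$h\circ\iota=h_0\prod_\eta\eta^{\nu(\eta)}$ with $h_0(0)\ne0$. The homogeneous
part of lowest degree of $h\circ\iota$ is invariant under \eqref{tor}. So
$\prod\eta^{\nu(\eta)}$ has equal degrees in $\phi$ and in $s$. But its degree in
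$\phi$ is at most $4\ell-2=34$, and its degree in $s$ is at least $5\ell-10=35$.
This contradiction proves Theorem \ref{main3}. \qed

\subsection{Proof of Proposition \ref{ord}}\label{sord}

In each case, let $X$ be the image under $\iota$ of a general point of the
hyperplane $\eta=0$ close to the origin. All functions and equations are
considered on $\cZ_\bP$ near $X$.

In (b) and (d) we fix an index $0<i<\ell$. The third coordinate of $B_i$ is
invertible. Subtract multiples of $B_i$ from $A_i,A_i',A_{i+1},A_{i+1}'$ so as to
kill their third coordinates. We obtain vectors $a,a',b,b'\in(\C[t]/t^2)^2$, and
write $a=a_0+ta_1$, and so on. On the family they are given by \eqref{red}. The
equations (E2) that involve $B_i$ are
\begin{equation}\label{three}
[a,a']=[a',b]=[b,b']=0 .
\end{equation}

\pt{6.5.1} {\it Proof of} (a). Let $\eta=[\phi,v_1]$. At $X$ the vector $A_1$ has
order one, and all other orders in 6.2.2 are those of an exact point. So $X$ lies
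in $\cZ_{\bP'}$, $\bP'<\bP$, only for $G_1'=u-2$, $G_2'=G_2$. By the proof of
Lemma \ref{weyl}(ii), the highest monomial of $L_{\bP'}$ can arise in
$\ch W_\bP$ only by changing the column $(1,2)$ to $(1,3)$ in a factor $\Pi_2(e)$
with prescribed $e$. The roots of $P_2$ are simple, so $L_{\bP'}$ occurs in $K$
at most once.

Hence near $X$ the sheaf $\cO/\cI$ is annihilated by the ideal of $\cZ_{\bP'}$.
So $\cI$ contains the third coordinate of $A_1(0)$, whose pullback is
$[\phi,v_1]\sigma_1$. Thus $\nu(\eta)\le1$. The proof for $[\phi,v_\ell']$ is the
same, with $G_1'=u-3\ell$.

\pt{6.5.2} {\it Proof of} (b). Let $\eta=[\phi,v_{i+1}]$. At $X$ the vectors
$a_0'$ and $b_0'$ are nonzero. The last equation in \eqref{three} gives
$b=(x+x_1t)b'$ for regular functions $x$, $x_1$, and
$x\circ\iota=\eta/[\phi,v_{i+1}']$. Write $[a',b']=y_0+yt$. The middle equation
in \eqref{three} gives $xy_0=0$ and $xy+x_1y_0=0$. Hence $x^2y=0$.

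By 6.2.2, all points near $X$ with $x\ne0$ are exact. So the image of $x^2$ in
$\cO/\cI$ is supported on the set $x=y=0$. We claim that this set has dimension
less than $r$.

At a point with $x=0$, the vector $A_{i+1}(0)$ is a multiple of $B_i(0)$, and by
(E1) it is a multiple of $A_{i+1}'(0)$. These two vectors are independent, so
$A_{i+1}(0)=0$. Take a matrix $H$ with $HB_i(0)=0$, and multiply $A_{i+1}'$ and
all later vectors by $1+tH$. This matrix fixes $B_i$ and $A_{i+1}$ modulo $t^2$,
so (E1), (E2) and the condition $x=0$ are preserved. The vector $HA_{i+1}'(0)$ is
arbitrary and $a_0'\ne0$, so a suitable arbitrarily small $H$ changes $y$. By
2.2.2 this deformation of jets lifts to $\cZ_\bP$. Thus the set $x=y=0$ is
nowhere dense in the set $x=0$, which proves the claim.

By 5.1.1, applied to $\cF(K)$, the image of $x^2$ in $\cO/\cI$ is zero. So
$x^2\in\cI$ and $\nu(\eta)\le2$. For $\eta=[\phi,v_i']$, read the sequence of
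vectors backwards.

\pt{6.5.3} {\it Proof of} (c). Define $\bP'$ by dividing $P_1$ by
$(u-3i)(u-3i-1)$ and multiplying $P_2$ by $u-3i-1$. Then $\bP'<\bP$, $G_1'=1$ and
$G_2'=(u-3i)G_2$. By \eqref{wedge}, the point $X$ lies in $\cZ_{\bP'}$, which is
the support of $\cF(W_{\bP'})$. We have
$\Pi_2(3i+1)\subset\C^3(3i+1)\otimes\C^3(3i)$, and the Grothendieck ring is
commutative. So all composition factors of $W_{\bP'}$ occur in $K$. Hence $X$
lies in the support of $\cO/\cI$, and $\nu(\sigma_i)\ge1$.

\pt{6.5.4} {\it Proof of} (d). Let $\eta$ divide $\beta_i$. At $X$ the pairs
$(A_i',B_i)$ and $(B_i,A_{i+1})$ have exterior products of order exactly one. All
other orders in 6.2.2 are those of an exact point. We first show that near $X$
the scheme $\cZ_\bP$ is a hypersurface $x^2y=0$ in a smooth variety, where $x$
and $y$ are two local coordinates.

Start from the five vectors $A_i,A_i',B_i,A_{i+1},A_{i+1}'$, and add the later
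vectors one at a time. Suppose that $F_j(0)\ne0$ and that $F_{j-1}\wedge F_j$ has
order $\kappa$, where $\kappa=1$ if the pair is marked and $\kappa=0$ otherwise.
Locally there is a basis $F_j,Y,Y'$ with $F_{j-1}\equiv t^\kappa Y$ modulo $F_j$.
The new equations say that the $Y'$-coordinate of $F_{j+1}$ is divisible by
$t^{2-\kappa}$ and, if $(F_j,F_{j+1})$ is marked, that its $Y$-coordinate is
divisible by $t$. These are independent linear conditions. The earlier vectors
are added in the same way. So $\cZ_\bP$ is smooth over the scheme of five-tuples.

The third coordinates of $A_i(0),A_i'(0),A_{i+1}(0),A_{i+1}'(0)$ are nonzero at
$X$. So the equations (E1) for the five-tuple read $a_0=\gamma a_0'$ and
$b_0'=\gamma'b_0$, where $\gamma$ and $\gamma'$ are the ratios of these
coordinates. Put $\alpha=a_1-\gamma a_1'$ and $\alpha'=b_1'-\gamma'b_1$. On the
family, $\alpha$ and $\alpha'$ are nonzero multiples of $\phi$. The outer
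equations in \eqref{three} become $[\alpha,a_0']=[b_0,\alpha']=0$, that is,
$a_0'=x\alpha$ and $b_0=x'\alpha'$. Now $B_i$, the third coordinates, and
$\alpha,\alpha',a_1',b_1,x,x'$ are free parameters. The remaining equation
$[a',b]=0$ is
\[
xx'[\alpha,\alpha']=0,\qquad x[\alpha,b_1]+x'[a_1',\alpha']=0 .
\]
At $X$ we have $b_1=v_{i+1}$ and $a_1'=v_i'$, so both brackets in the second
equation are invertible. Eliminating $x'$, we are left with the single equation
$x^2y=0$, where $y=[\alpha,\alpha']$. By \eqref{red}, $x\circ\iota$ is an
invertible multiple of $\beta_i$.

Put $c=3i+1$. Define $\bP'<\bP$ by dividing $P_1$ by $(u-c)(u-c-1)^2(u-c-2)$ and
multiplying $P_2$ by $(u-c-1)(u-c-2)$. Then $G_1'=1$ and $G_2'=(u-c)(u-c-1)G_2$.
So the component $x=0$ lies in $\cZ_{\bP'}$, and $X$ is an exact point of
$\cZ_{\bP'}$. By Lemma \ref{ideal} for $\bP'$, the sheaf $\cF(L_{\bP'})$ is
nonzero at the generic point $\xi$ of this component.

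We claim that $L_{\bP'}$ occurs in $W_\bP$ at least twice. Let
$\Sigma_k(z)=M_{(k,0,0)}(z)$ and $M=M_{(2,2,0)}(c+1)$. By \eqref{ch}, in the
Grothendieck ring
\begin{gather*}
[\C^3(z-1)]\,[\C^3(z)]=[\Pi_2(z)]+[\Sigma_2(z)],\\
[\Sigma_2(c+1)]\,[\Sigma_2(c+2)]=[M]+[\Sigma_3(c+2)]\,[\C^3(c+1)] .
\end{gather*}
The second line is a Jacobi--Trudi identity. Two rows $(p,q)$ and $(p',q')$ that
do not form a tableau correspond to the row $(p',p,q)$ and the box $q'$ if
$p'\le p$, and to the row $(p',q',q)$ and the box $p$ otherwise. The module $M$
also occurs in $\Pi_2(c+1)\otimes\Pi_2(c+2)$, which has the same highest weight.
So $M$ occurs at least twice in
$\C^3(c)\otimes\C^3(c+1)^{\otimes2}\otimes\C^3(c+2)$. The product of $M$ with the
remaining factors of $W_\bP$ has $L_{\bP'}$ as a composition factor. The claim
follows.

Thus $\cO/\cI$ has length at least two at $\xi$, while $\cO$ has length exactly
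two. So $\cI$ vanishes at $\xi$, which means that $\cI\subset(x^2)$ near $X$.
Hence $\nu(\eta)\ge2$. \qed

\begin{thebibliography}{99}\itemsep=0pt\footnotesize

\bibitem{AK} Akasaka T., Kashiwara M., Finite-dimensional representations of
quantum affine algebras, {\it Publ. Res. Inst. Math. Sci.} {\bf 33} (1997),
839--867.

\bibitem{B} Brundan J., Symmetric functions, parabolic category $\mathcal O$, and
the Springer fiber, {\it Duke Math. J.} {\bf 143} (2008), 41--79.

\bibitem{BO} Brundan J., Ostrik V., Cohomology of Spaltenstein varieties,
{\it Transform. Groups} {\bf 16} (2011), 619--648.

\bibitem{CLV} Chernyak D., Leurent S., Volin D., Completeness of Wronskian Bethe
equations for rational $\gl_{m|n}$ spin chains, {\it Comm. Math. Phys.}
{\bf 391} (2022), arXiv:2004.02865.

\bibitem{FKK} Fontaine B., Kamnitzer J., Kuperberg G., Buildings, spiders, and
geometric Satake, {\it Compos. Math.} {\bf 149} (2013), arXiv:1103.3519.

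\bibitem{F} Fulton W., Intersection theory, 2nd ed., Springer, Berlin, 1998.

\bibitem{IMR} Ilin A., Mashanova-Golikova I., Rybnikov L., Spectra of Bethe
subalgebras of $Y(\gl_n)$ in tame representations, {\it Lett. Math. Phys.}
{\bf 112} (2022).

\bibitem{JS} Jacquet H., Shalika J., The Whittaker models of induced
representations, {\it Pacific J. Math.} {\bf 109} (1983), 107--120.

\bibitem{L} Lu K., Perfect integrability and Gaudin models, {\it SIGMA} {\bf 16}
(2020), 132, arXiv:2008.06825.

\bibitem{M} Molev A., Yangians and classical Lie algebras, Amer. Math. Soc.,
Providence, RI, 2007.

\bibitem{MTV1} Mukhin E., Tarasov V., Varchenko A., Generating operator of XXX or
Gaudin transfer matrices has quasi-exponential kernel, {\it SIGMA} {\bf 3}
(2007), 060, math/0703893.

\bibitem{MTV2} Mukhin E., Tarasov V., Varchenko A., Spaces of quasi-exponentials
and representations of the Yangian $Y(\gl_N)$, {\it Transform. Groups} {\bf 19}
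(2014), 861--885, arXiv:1303.1578.

\bibitem{MTV3} Mukhin E., Tarasov V., Varchenko A., Bethe algebra of homogeneous
XXX Heisenberg model has simple spectrum, {\it Comm. Math. Phys.} {\bf 288}
(2009), 1--42, arXiv:0706.0688.

\bibitem{MTV4} Mukhin E., Tarasov V., Varchenko A., Schubert calculus and
representations of the general linear group, {\it J. Amer. Math. Soc.} {\bf 22}
(2009), 909--940.

\bibitem{MTV5} Mukhin E., Tarasov V., Varchenko A., Spaces of quasi-exponentials
and representations of $\gl_N$, {\it J. Phys. A} {\bf 41} (2008), 194017.

\bibitem{MV} Mukhin E., Varchenko A., Solutions to the XXX type Bethe ansatz
equations and flag varieties, {\it Cent. Eur. J. Math.} {\bf 1} (2003), 238--271.

\bibitem{NT1} Nazarov M., Tarasov V., On irreducibility of tensor products of
Yangian modules, {\it Int. Math. Res. Not.} (1998), 125--150, q-alg/9712004.

\bibitem{NT2} Nazarov M., Tarasov V., On irreducibility of tensor products of
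Yangian modules associated with skew Young diagrams, {\it Duke Math. J.}
{\bf 112} (2002), 343--378.

\bibitem{RV} Ryan P., Volin D., Separation of variables for rational $\gl(n)$
spin chains in any compact representation, via fusion, embedding morphism and
B\"acklund flow, {\it Comm. Math. Phys.} {\bf 383} (2021), arXiv:2002.12341.

\end{thebibliography}
\end{document}
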